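# Average Case Analysis of Move-to-Front Maxima Finding in Any Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1990, Bentley, Clarkson and Levine proposed a very short algorithm for finding the maxima of $n$ points in $d$ dimensions: keep the maxima seen so far in a list, and move an entry to the front whenever it eliminates a new point. Guided by experiments, they conjectured that it needs only $n+o(n)$ point comparisons on average when the coordinates are independent. Golin proved this for $d=2$ in 1994. To our knowledge, the conjecture has remained open for every $d\ge3$.

We prove it in all dimensions, with an error term $O(n^{1-c})$ for an explicit $c=c(d)>0$. The algorithm is therefore optimal in the leading term. Its behavior echoes an observation from the analysis of dual-pivot Quicksort: the order in which pivots are tried can adapt to the sizes of the classes they identify.

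We also lower the exponent of the planar error term from $6/7$ to $2/3$, and we show that the bound for general $d$ holds with high probability.

## 1 Introduction

A point $p\in\mathbb R^d$ *dominates* a point $x$ if it is better than $x$ in every coordinate. The *maxima* of a finite set are its undominated points. They are also called its Pareto front or, in databases, its skyline. The classical worst case algorithms for finding them are due to Kung, Luccio and Preparata [1975].

Random inputs are much easier. If $n$ points are drawn independently and their coordinates are independent, then the expected number of maxima is only of order $\ln^{d-1}n$ [Barndorff-Nielsen and Sobel 1966; Bentley et al. 1978]. Bentley, Clarkson and Levine [1993] gave an algorithm for this model that uses $dn+O(n^{1-1/d}\ln^{1/d}n)$ scalar comparisons on average, and they showed that the leading term is optimal. That algorithm constructs a point which is likely to dominate almost all of the input, and its parameters are tuned to the model.

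The same paper, first presented in 1990, contains a simpler algorithm without any parameters. It reads the points one by one and keeps the current maxima in a self-organizing list. The same device was later used for skyline queries [Börzsönyi et al. 2001]; see Chen, Hwang and Tsai [2012] for an overview of list-based methods. Bounding each scan by the length of the list gives only $O(n\ln^{d-1}n)$ comparisons between points. In experiments, however, hardly more than one comparison per point was needed, and Bentley et al. conjectured that the expected total is $n+o(n)$ in every fixed dimension. Golin [1994] confirmed this in the plane by a mixture of probabilistic and amortized arguments. His error term is $n^{6/7}$ up to logarithmic factors.

Our choice of problem was suggested by the analysis of Yaroslavskiy's dual-pivot Quicksort by Wild, Nebel and Neininger [2015], which extends Wild and Nebel [2012]. That algorithm compares an element with two pivots in one of two orders. The frequency of each order co-varies with the size of the class it identifies cheaply, and so a single comparison suffices more often than one would expect. The analysis relates execution frequencies by flow conservation. It also conditions on the *values* of the pivots, which turns class sizes into probabilities for independent elements.

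The list entries resemble pivots, and we consider every pair of them. A pair can be tried in two orders, and the transitions between these orders must balance. For ordinary move-to-front lists, such pairwise arguments are classical [McCabe 1965; Rivest 1976; Bentley and McGeoch 1985; Sleator and Tarjan 1985]. There, each request names one entry. Here, many entries can eliminate the same point, and only the first of them is promoted.

Poor entries can therefore *shield* a good one. Suppose that small coordinates are better, and consider
$$p=(a,\varepsilon),\qquad p'=(\varepsilon,a),\qquad q=(b,b),\qquad \varepsilon\ll b\ll a\ll1,$$
in the unit square. The entry $q$ is by far the best of the three. Yet once it is behind both $p$ and $p'$, it is promoted with probability only about $a^2$ per step. In higher dimensions, shields can be nested on many scales.

The main new step is to show that at most $2^d-1$ well separated scales can be nested without violating the balance of some pair. This proves the conjecture: for
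$$c_d:=\frac{d-1}{d^{\,2^d}-1},\tag{1.1}$$
the expected number of point comparisons is at most $n+n^{1-c_d}$, up to logarithmic factors in the second term. In the plane, a finer count gives $n+O(n^{2/3}\ln^{1/3}n)$. We do not determine the exact order of the second term, and we make no claim that $c_d$ is sharp.

Section 1.1 states the algorithm, and Section 2 fixes the input model and notation. Section 3 derives the expected costs from the frequencies of the different kinds of steps. Section 4 proves concentration, and Section 5 collects the results. Two technical proofs are given in the appendix.

### 1.1 The Move-to-Front Algorithm

**Algorithm 1.** Move-to-front maxima finding.

```
L := empty list
for each input point x
    for each entry p of L, from front to back
        compare p and x                  // one point comparison
        if p dominates x
            move p to the front of L
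            continue with the next input point
        if x dominates p
            delete p from L
    insert x into L                      // no entry dominates x
return L
```

After each input point, the list contains exactly the maxima of the points read so far. Bentley et al. insert a new maximum at the back. Our results hold for any insertion position that is a function of the points read so far, so they also cover insertion at the front.

We write $C_n$ for the number of point comparisons on $n$ points. Clearly $n-1\le C_n\le n^2$.

## 2 Preliminaries

The dimension $d\ge2$ is fixed, and $n$ is assumed to be sufficiently large. Implied constants may depend on $d$, and $\tilde O$ hides powers of $\ln n$. We write $|B|$ for the volume of a set $B$, $\mathcal H_t$ for the $t$th harmonic number, and $a^+:=\max\{a,0\}$. The *norm* of $p\in[0,1]^d$ is $\|p\|:=\max_jp_j$.

### 2.1 Input Model

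The points $X_1,\dots,X_n$ are independent and identically distributed. Their $d$ coordinates are independent, with continuous distribution functions $F_1,\dots,F_d$. This is the *component independent* model in which the conjecture was made.

The algorithm depends only on the order of the values in each coordinate. We may therefore replace a value $y$ in coordinate $j$ by $1-F_j(y)$. From now on, **the points are uniform in $[0,1]^d$ and small coordinates are better**, so that $p$ dominates $x$ iff $p_j<x_j$ for all $j$. Ties have probability zero and are ignored.

Let $\operatorname{Dom}(p)$ be the set of points dominated by $p$. Then
$$\|p\|\;\le\;1-|\operatorname{Dom}(p)|\;\le\;d\,\|p\|.\tag{2.1}$$
The *advantage* of $p$ over $q$ is the volume dominated by $p$ but not by $q$. Each point of this region satisfies $p_j<x_j\le q_j$ for some $j$, so
$$D(p,q):=|\operatorname{Dom}(p)\setminus\operatorname{Dom}(q)|\;\le\;\sum_{j=1}^d(q_j-p_j)^+.\tag{2.2}$$

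### 2.2 Basic Properties of the Algorithm

Let $\mathcal L_t$ be the list after $t$ points, and let $\mathcal F_t$ be the $\sigma$-field generated by these points. *Step* $t$, for $0\le t<n$, processes $X_{t+1}$ on the list $\mathcal L_t$. It is a *hit* if the front entry dominates $X_{t+1}$, and a *miss* otherwise. A hit costs one comparison and leaves the list unchanged. A miss either *moves* an entry to the front or *inserts* the new point. Deletions occur only in insertion steps, because no entry dominates another.

The *cell* of an entry $q$ is the part of $\operatorname{Dom}(q)$ that is not dominated by any entry ahead of $q$. The cells partition the region dominated by the list. We denote the volume of the cell of $q$ in $\mathcal L_t$ by $v_t(q)$. Since $X_{t+1}$ is independent of $\mathcal F_t$, these volumes play the role of the spacings between pivots in Quicksort.

**Property 2.1 (Cells Are Probabilities).** *Given $\mathcal F_t$, an entry $q$ other than the front entry is moved in step $t$ with probability $v_t(q)$.*

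We say that $p$ *overtakes* $q$ if $p$ is moved to the front from a position behind $q$. The following is immediate from Algorithm 1.

**Fact 2.2.** *The relative order of two entries changes only when one overtakes the other. If $p$ overtakes $q$ in step $t$, then $X_{t+1}\in\operatorname{Dom}(p)\setminus\operatorname{Dom}(q)$. A deleted entry never returns.*

Next we fix the parameters of the analysis. Put
$$\lambda:=10\ln n,\qquad K:=\lceil\ln^{d+2}n\rceil,\qquad M:=2^d-1,\qquad\delta:=n^{-c_d},$$
and define the *scales*
$$\delta_1:=\delta,\qquad\delta_{k+1}:=\delta\cdot\delta_k^{\,d}\quad(1\le k\le M).\tag{2.3}$$
Since $1+d+\dots+d^M=1/c_d$, we have $\delta_{M+1}=1/n$. Finally, let $t_0:=\lceil(2d)^d\lambda n\delta\rceil$.

Call a time $t\ge1$ *regular* if the following three conditions hold.

- **(R1)** At most $K$ of the first $t$ points have been inserted.
- **(R2)** Every entry $p$ of $\mathcal L_t$ satisfies $p_1\cdots p_d\le\lambda/t$.
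- **(R3)** If $t\ge t_0$, then $\mathcal L_t$ has an entry of norm at most $\delta_M/(2d)$.

Let $\zeta$ be the first irregular time, or $n$ if all times before $n$ are regular. It is a stopping time.

**Lemma 2.3.** $\mathbb P[\zeta<n]=O(n^{-3})$.

The proof uses only union and Chernoff bounds; it is given in Appendix A.

## 3 Average Case Analysis

Before time $\zeta$, no step costs more than $K$ comparisons. It is thus enough to show that misses are polynomially rare.

### 3.1 Execution Frequencies

We first show that a pair of entries is seldom in an order that is much easier to leave than to enter. We then show that every list with a poor front entry contains such a pair.

#### 3.1.1 The Overtaking Lemma

Call a list *$(\theta,\eta)$-unbalanced* if it contains entries $p$ and $q$ such that

- $p$ is ahead of $q$,
- $D(p,q)\le\theta$, and
- the cell of $q$ has volume at least $\eta$.

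**Lemma 3.1 (Overtaking Lemma).** *Let $\theta,\eta>0$ and let $\sigma$ be a stopping time. Given $\mathcal F_\sigma$, the expected number of times $t$ with $\sigma\le t<\zeta$ at which $\mathcal L_t$ is $(\theta,\eta)$-unbalanced is at most*
$$K^2\,\frac{1+n\theta}{\eta}.$$

*Proof.* Number the inserted points in the order of their insertion. By (R1), only the first $K$ of them appear in lists before time $\zeta$. Fix two distinct numbers $a,b\le K$, and let $p$ and $q$ be the $a$th and the $b$th inserted point, if these exist.

Let $I_t$ be the indicator of the event that $\sigma\le t<\zeta$, that both $p$ and $q$ belong to $\mathcal L_t$, and that $D(p,q)\le\theta$. It is $\mathcal F_t$-measurable, and the times with $I_t=1$ form an interval. Among the steps with $I_t=1$, let $N_q$ count those in which $q$ overtakes $p$, and let $N_p$ count those in which $p$ overtakes $q$.

By Fact 2.2, the two kinds of steps alternate. Flow conservation therefore gives
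$$N_q\le N_p+1.$$
Also by Fact 2.2, a step with $I_t=1$ contributes to $N_p$ with conditional probability at most $\theta$. Hence $\mathbb E[N_p\mid\mathcal F_\sigma]\le n\theta$. Property 2.1 now yields
$$\mathbb E\Bigl[\sum_tI_t\,\mathbb 1_{\{p\text{ ahead of }q\text{ in }\mathcal L_t\}}\,v_t(q)\Bigm|\mathcal F_\sigma\Bigr]=\mathbb E[N_q\mid\mathcal F_\sigma]\le1+n\theta.$$
Sum this over the fewer than $K^2$ choices of $(a,b)$. Each unbalanced time contributes at least $\eta$ to the sum inside the expectation. ∎

#### 3.1.2 The Scale Lemma

The next lemma is purely geometric. It holds for every ordering of the entries, whether or not the algorithm can produce it.

**Lemma 3.2 (Scale Lemma).** *Consider a list of at most $K$ points that has an entry of norm at most $\delta_M/(2d)$. If its front entry has norm greater than $\delta$, then the list is*
$$\bigl(d\,\delta_{k+1},\;\delta_k^{\,d}/(2K)\bigr)\text{-unbalanced}$$
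*for some $k\in\{1,\dots,M\}$.*

*Proof.* We select one entry per scale, show that the selected entries appear in the order of their scales, and then compare their large coordinates.

*Selection.* Let $q^{(0)}$ be the front entry. For $1\le k\le M$, consider the cube $B_k:=[0,\delta_k]^d$. The entry of norm at most $\delta_M/(2d)$ dominates a fraction of at least $(1-\frac1{2d})^d\ge\frac12$ of $B_k$. So the cells cover at least half of $B_k$, and some entry $q^{(k)}$ satisfies
$$\bigl|\,\text{cell of }q^{(k)}\;\cap\;B_k\,\bigr|\;\ge\;\frac{\delta_k^{\,d}}{2K}.\tag{3.1}$$
This entry dominates a point of $B_k$, and so
$$\|q^{(k)}\|\le\delta_k.\tag{3.2}$$

*Order.* We claim that $q^{(h)}$ is not behind $q^{(k)}$ for $0\le h<k\le M$. This is clear for $h=0$, so let $h\ge1$. By (3.2), the part of $B_h$ that $q^{(k)}$ does not dominate has volume at most
$$d\,\delta_k\,\delta_h^{\,d-1}\;\le\;d\,\delta_{h+1}\;=\;d\,\delta\,\delta_h^{\,d}\;<\;\frac{\delta_h^{\,d}}{2K}.$$
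The last inequality holds because $2dK\delta<1$ for large $n$. The cell of any entry behind $q^{(k)}$ meets $B_h$ only inside this part. The claim therefore follows from (3.1).

*Large coordinates.* For $0\le k\le M$, put
$$J_k:=\bigl\{j:\;q^{(k)}_j>\delta_{k+1}\bigr\}\subseteq\{1,\dots,d\}.$$
By assumption, $J_0\ne\emptyset$. There are indices $h<k$ with
$$J_h\ne\emptyset\qquad\text{and}\qquad J_k\subseteq J_h.$$
Indeed, if some $J_k$ is empty, we take $h=0$. Otherwise $J_0,\dots,J_M$ are $2^d$ nonempty subsets of a $d$-element set, and two of them coincide.

For $j\in J_h$, inequality (3.2) gives
$$q^{(h)}_j>\delta_{h+1}\ge\delta_k\ge q^{(k)}_j.$$
In particular the two entries are distinct, so $q^{(h)}$ is ahead of $q^{(k)}$. For $j\notin J_h$ we have $j\notin J_k$, and hence $q^{(k)}_j\le\delta_{k+1}$. Now (2.2) shows that
$$D\bigl(q^{(h)},q^{(k)}\bigr)\le d\,\delta_{k+1}.$$
Together with (3.1), this is the assertion. ∎

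#### 3.1.3 Frequency of Misses

For a stopping time $\sigma$, let $Y_\sigma$ be the number of misses among the steps $t$ with $\max\{\sigma,t_0\}\le t<\zeta$. We write $Y:=Y_0$. The general starting time will be needed in Section 4.

**Lemma 3.3.** *For every stopping time $\sigma$,*
$$\mathbb E[Y_\sigma\mid\mathcal F_\sigma]\;\le\;\beta:=2^{d+2}\,d\,K^3\,n\delta.$$

*Proof.* If the front entry has norm at most $\delta$, then a miss has probability at most $d\delta$ by (2.1). Such steps contribute at most $dn\delta$ in expectation.

At every other time under consideration, (R1) and (R3) allow us to apply Lemma 3.2. For each $k$, Lemma 3.1 bounds the expected number of times at which the $k$th alternative of Lemma 3.2 holds by
$$K^2\,(1+nd\,\delta_{k+1})\,\frac{2K}{\delta_k^{\,d}}\;\le\;2(d+1)K^3\,n\,\frac{\delta_{k+1}}{\delta_k^{\,d}}\;=\;2(d+1)K^3\,n\delta.$$
Here we used $n\delta_{k+1}\ge1$ and (2.3). We count each of these steps as a miss. Summing over $k$ gives a total of at most $dn\delta+2M(d+1)K^3n\delta\le\beta$. ∎

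### 3.2 Point Comparisons

We can now prove the conjecture of Bentley, Clarkson and Levine.

**Theorem 3.4.** *For every fixed $d\ge2$, the expected number of point comparisons of Algorithm 1 on $n$ component independent points satisfies*
$$\mathbb E[C_n]\;\le\;n+O\bigl(n^{1-c_d}\ln^{4d+8}n\bigr),$$
*with $c_d>0$ as in (1.1). In particular, $\mathbb E[C_n]=n+o(n)$.*

*Proof.* On the event $\zeta=n$, every hit costs one comparison and every miss costs at most $K$. There are at most $t_0+Y$ misses, so
$$C_n\le n+K(t_0+Y).\tag{3.3}$$
On the complementary event we use $C_n\le n^2$. Lemmas 2.3 and 3.3 then give
$$\mathbb E[C_n]\le n+K(t_0+\beta)+O(1/n).$$
Inserting the values of $K$, $t_0$ and $\beta$ completes the proof. ∎

The second term cannot be made smaller than a power of $n$.

**Proposition 3.5.** $\mathbb E[C_n]\ge n+\Omega(n^{1-1/d})$.

*Proof.* Let $t\ge1$. By a union bound, with probability at least $\frac12$ all of the first $t$ points have norm greater than $(2t)^{-1/d}$. By (2.1), step $t$ is therefore a miss with probability at least $\frac12(2t)^{-1/d}$.

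A miss costs at least two comparisons unless the list has a single entry. That requires one point to be best in all coordinates, which has probability $t^{1-d}$. Hence
$$\mathbb E[C_n]\ge n-1+\sum_{t=1}^{n-1}\Bigl(\tfrac12(2t)^{-1/d}-t^{1-d}\Bigr)=n+\Omega(n^{1-1/d}).\qquad∎$$

### 3.3 Scalar Comparisons

One point comparison can be carried out with $d$ scalar comparisons. In a linked list, all other work is $O(1)$ per point and per comparison. Theorem 3.4 thus has the following consequence.

**Corollary 3.6.** *Algorithm 1 runs in expected time $O(n)$ and uses at most $dn+\tilde O(n^{1-c_d})$ scalar comparisons on average.*

By the lower bound of Bentley et al. [1993], no comparison-based algorithm achieves a smaller leading term than $dn$.

### 3.4 The Planar Case

For $d=2$, Theorem 3.4 has a weaker exponent than Golin's bound. We can improve on both by using the fact that a shield needs entries of two different types.

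Call $p$ *flat* if $p_1>p_2$ and *steep* otherwise; this is its *type*. The *leader* of a type is the foremost entry of that type. A miss is *ordinary* if it moves a leader to the front. All other misses, including step $0$, are *rare*. A *swap* is an ordinary miss whose preceding miss was also ordinary.

After an ordinary miss, the two leaders occupy the first two positions. A swap therefore exchanges the first two entries and costs exactly two comparisons. Every other miss is rare or is the first miss after a rare one. Let $R$ and $S$ be the numbers of rare steps and of swaps before time $\zeta$. On the event $\zeta=n$ we have
$$C_n\le n+S+2KR.\tag{3.4}$$

#### 3.4.1 Frequency $R$

**Lemma 3.7.** $\mathbb E[R]=\tilde O(\sqrt n)$.

*Proof.* Call step $t$ *exceptional* if it is an insertion, or if $X_{t+1}$ has a coordinate below $\sqrt{\lambda/t}$. By (R1), the expected number of exceptional steps before $\zeta$ is at most
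$$K+1+\sum_{t=1}^n2\sqrt{\lambda/t}=\tilde O(\sqrt n).$$

In a rare step that is not an insertion, some entry $q$ overtakes the leader $p$ of its own type. Suppose that both are flat and that $\|q\|>\|p\|$. The new point $x$ then has $x_1>q_1>p_1$. Since $p$ does not dominate $x$, condition (R2) gives
$$x_2<p_2\le\sqrt{p_1p_2}\le\sqrt{\lambda/t}.$$
So the step is exceptional. The same holds for steep entries.

Between two consecutive exceptional steps, the set of entries is fixed. By what we have just shown, each rare step in this period replaces a leader by an entry of smaller norm, and no other step changes a leader. There are thus at most $K$ rare steps in the period. Since step $0$ is exceptional, $R$ is at most $K+1$ times the number of exceptional steps. ∎

#### 3.4.2 Frequency $S$

Call a list *$r$-blocked* if its first two entries have different types and both have norm greater than $r$.

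**Lemma 3.8 (Blocking Lemma).** *Uniformly in $1\le m<n$ and $0<r\le1$, the expected number of times $t$ with $m\le t<\min\{2m,\zeta\}$ at which $\mathcal L_t$ is $r$-blocked is $O(\lambda/r^3)$.*

The reason is that a good entry $g$ has to be overtaken from both sides before it is shielded. This happens at a rate of order $g_1g_2/r\le\lambda/(mr)$, and the shield then lasts for at most $r^{-2}$ steps on average. The full proof is in Appendix B.

**Theorem 3.9.** *For $d=2$, we have $\mathbb E[C_n]\le n+O(n^{2/3}\ln^{1/3}n)$.*

*Proof.* Let $S'$ count those swaps before $\zeta$ in which the displaced front entry has the smaller norm of the two entries involved. During a maximal run of swaps (ignoring hits), the same two entries alternate at the front. Each such run is preceded by its own rare step. Hence $S\le2S'+R$.

Let $\rho_t$ be the smaller norm of the first two entries of $\mathcal L_t$ if these exist and have different types, and let $\rho_t:=0$ otherwise. By (2.1), step $t$ contributes to $S'$ with conditional probability at most $2\rho_t$. Moreover,
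$$\rho_t=\int_0^1\mathbb 1_{\{\mathcal L_t\text{ is }r\text{-blocked}\}}\,dr.$$
We split time into the ranges $[m,2m)$, where $m<n$ runs through the powers of two. Lemma 3.8 gives
$$\mathbb E[S']\;\le\;2\sum_m\int_0^1\min\bigl\{m,\,O(\lambda/r^3)\bigr\}\,dr\;=\;O\Bigl(\sum_m\lambda^{1/3}m^{2/3}\Bigr)\;=\;O(\lambda^{1/3}n^{2/3}).$$
The theorem now follows from (3.4), Lemma 3.7 and Lemma 2.3. ∎

## 4 Concentration of Costs

Lemma 3.3 holds from an arbitrary starting time, whatever the order of the list at that time. This turns the bound on the mean into a tail bound.

**Theorem 4.1.** *For every fixed $d\ge2$, with probability $1-O(n^{-3})$,*
$$n-1\;\le\;C_n\;\le\;n+O\bigl(n^{1-c_d}\ln^{4d+9}n\bigr).$$
*Along an infinite sequence of input points, $C_n/n\to1$ almost surely.*

*Proof.* Put $b:=\lceil2\beta\rceil$ and $\sigma_0:=0$. For $i\ge1$, let $\sigma_i$ be the time just after the $(ib)$th miss counted in $Y$, or $n$ if there is no such miss. These are stopping times, and the event $\{Y\ge ib\}$ belongs to $\mathcal F_{\sigma_i}$.

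On this event, Lemma 3.3 and Markov's inequality give
$$\mathbb P[Y\ge(i+1)b\mid\mathcal F_{\sigma_i}]=\mathbb P[Y_{\sigma_i}\ge b\mid\mathcal F_{\sigma_i}]\le\tfrac12.$$
By induction, $\mathbb P[Y\ge ib]\le2^{-i}$. We take $i=\lceil3\log_2n\rceil$ and apply (3.3) and Lemma 2.3. The last assertion follows from the Borel–Cantelli lemma. ∎

## 5 Conclusion

In every fixed dimension, the move-to-front algorithm disposes of all but a polynomially small fraction of the points with its first comparison. This settles the conjecture of Bentley, Clarkson and Levine. Table 1 summarizes the bounds.

**Table 1.** Bounds on the excess $\mathbb E[C_n]-n$.

| Dimension | Earlier upper bound | Upper bound proved here | Lower bound (Prop. 3.5) |
|---|---|---|---|
| $d=2$ | $\tilde O(n^{6/7})$ [Golin 1994] | $O(n^{2/3}\ln^{1/3}n)$ | $\Omega(n^{1/2})$ |
| $d\ge3$ | $o(n)$ conjectured | $\tilde O(n^{1-c_d})$ | $\Omega(n^{1-1/d})$ |

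As in dual-pivot Quicksort, the savings come from a dependence between the order of the comparisons and the volumes that the pivots cut off. In Quicksort, this dependence improves a constant factor. Here, it removes the dimension from the leading term of the number of point comparisons.

The exact order of the excess remains open, even in the plane. The exponent $c_d$ is very small, with $c_3=1/3280$, because Lemma 3.2 spends one scale on each subset of the coordinates. The planar analysis does better by following two successive overtakings of the same entry. It would be interesting to know whether longer sequences of overtakings lead to an exponent whose reciprocal is polynomial in $d$.

## APPENDIX

## A Proof of Lemma 2.3

Write $\Pi(p):=p_1\cdots p_d$. This is the volume of the set of points that dominate $p$.

*Condition (R2).* The condition is trivial for $t\le\lambda$. For $\lambda<t\le n$ and $s\le t$,
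$$\mathbb P\bigl[X_s\in\mathcal L_t,\;\Pi(X_s)>\lambda/t\bigr]\le(1-\lambda/t)^{t-1}\le e^{-\lambda/2}=n^{-5}.$$
By a union bound, (R2) holds for all $t\le n$ with probability at least $1-n^{-3}$.

*Condition (R1).* If (R2) holds throughout, then every inserted point $X_t$ satisfies $\Pi(X_t)\le\lambda/t$. The events $\{\Pi(X_t)\le\lambda/t\}$ are independent. Since $-\ln\Pi(X_t)$ is a sum of $d$ independent standard exponential variables, we have for $0<u\le1$
$$\mathbb P[\Pi(X_t)\le u]=u\sum_{i=0}^{d-1}\frac{\ln^i(1/u)}{i!}.$$
The $t$th event therefore has probability at most $d\,(\lambda/t)\ln^{d-1}n$. The expected number of these events that occur is $\mu=O(\ln^{d+1}n)$. By Chernoff's bound, at least $K$ of them occur with probability at most $(e\mu/K)^K\le2^{-K}=O(n^{-3})$.

*Condition (R3).* By (2.3) and $\delta_{M+1}=1/n$, the cube $[0,\delta_M/(2d)]^d$ has volume
$$\frac{\delta_{M+1}}{(2d)^d\,\delta}=\frac1{(2d)^d\,n\delta}.$$
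It contains one of the first $t_0$ points with probability at least $1-e^{-\lambda}$. At all later times, the list contains either this point or a point that dominates it, and any such point lies in the cube as well. ∎

## B Proof of Lemma 3.8

We consider only the times and steps $t$ with $m\le t<\min\{2m,\zeta\}$. Let $N$ be the number of insertions among these steps. In the plane, $X_t$ is inserted with probability
$$\int_0^1\!\!\int_0^1(1-uv)^{t-1}\,du\,dv=\frac{\mathcal H_t}t,$$
so $\mathbb E[N]\le\mathcal H_{2m}=O(\lambda)$.

Call an entry *small* if its norm is at most $r$, and *large* otherwise. If the list has a small entry, the foremost one is the *guard*, and the entries ahead of it form the *prefix*. We distinguish three states.

- **State 0:** the front entry is small.
- **State 1:** there is a guard, and the prefix is nonempty and consists of entries of one type.
- **State 2:** any other list.

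An $r$-blocked list is in state 2. Moving a small entry always leads to state 0. Moving a large entry takes state 0 to state 1, takes state 1 to state 1 or 2, and preserves state 2. We make no assumption about the effect of an insertion.

*Leaving state 2.* Let $T$ be the number of times spent in state 2, and let $E$ be the number of steps that enter it. With probability $r^2$, the new point lies in $[0,r]^2$. No large entry dominates such a point, so the step is an insertion or leads to state 0. State 2 is left at most $E+1$ times. Therefore
$$r^2\,\mathbb E[T]\le\mathbb E[E]+1+\mathbb E[N].\tag{B.1}$$

*Visits to state 1.* Split the time spent in state 1 into *visits*, each ending with the next insertion or change of state. During a visit, the guard $g$ and the type of the prefix do not change. Suppose the prefix is flat, and let $x$ denote the new point.

If $x_1<r$, then no large flat entry dominates $x$. The step is then an insertion, or it moves a small entry or a large steep entry, and in each case the visit ends. The expected length of the visit is thus at most $1/r$.

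A move into state 2 requires a large steep entry $q$ to overtake $g$. In that case $x_2>q_2>r\ge g_2$. Since $g$ does not dominate $x$, we must have $x_1<g_1$, which has probability $g_1$ in each step. So the visit ends with a move into state 2 with probability at most $g_1/r$. For a steep prefix, the corresponding bound is $g_2/r$.

*Starting a visit.* In state 0 with front entry $g$, a move starts a visit with a flat prefix only if a large flat entry overtakes $g$. Then $x_1>r\ge g_1$, and hence $x_2<g_2$, which has probability $g_2$. The guard of the resulting visit is $g$. Symmetrically, a move starts a visit with a steep prefix with probability at most $g_1$.

By (R2), a given step in state 0 therefore starts, by a move, a visit that ends with a move into state 2 with probability at most
$$g_2\cdot\frac{g_1}r+g_1\cdot\frac{g_2}r\;\le\;\frac{2\lambda}{mr}.$$
There are at most $m$ such steps. All remaining visits start at time $m$ or after an insertion, so there are at most $1+N$ of them. In addition, at most $N$ insertions enter state 2 directly. Altogether,
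$$\mathbb E[E]\le\frac{2\lambda}r+1+2\,\mathbb E[N]=O(\lambda/r).$$
Inserting this into (B.1) gives $\mathbb E[T]=O(\lambda/r^3)$. ∎
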